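\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{dfn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal sequential decomposition of pure states of a quantum register}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every vector of $(\C^2)^{\otimes l}$ is a sum of at most $\lfloor 21\cdot2^{l-6}\rfloor+1$ mutually orthogonal product vectors, fewer than a third of the dimension when $l\ge8$. The local bases are chosen bit after bit, each depending on the labels of the preceding bits. For such decompositions the number is exact for every $l$. It comes from a recursion which solves the same problem for arbitrary local dimensions. Even when the order of the bits is also chosen adaptively, some states need $(1/4+c)2^l$ terms with an absolute constant $c>0$, although counting parameters asks only for $2^{l-2}+1$.
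\end{abstract}

\maketitle

The plan of the paper is as follows. Raptis and Zapatrin \cite{RZ}, and Carteret, Higuchi and Sudbery \cite{CHS}, wrote any state of $l$ qubits as a sum of $2^l-l$ orthogonal product states, using one basis for each bit. Here the basis of a bit may depend on the labels of the earlier bits, and the terms are still orthogonal product states. To each register we attach a sequence of integers, its profile. A computation with Chern classes shows that the profile bounds the number of terms from above, and a degeneration shows that the bound is attained. We then evaluate the profile for qubits. The last section deals with an adaptive order of the bits.

We first fix the terminology. A register has the state space $\C^{d_1}\otimes\cdots\otimes\C^{d_l}$, and the empty register has the state space $\C$. For $h\in\C^d\otimes V$ and $e\in\C^d$, let $\bra e h\in V$ be the partial inner product. Any orthonormal basis $e_1,\ldots,e_d$ gives
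\begin{equation}\label{eexp}
h=\sum_{i=1}^d e_i\otimes\bra{e_i}h .
\end{equation}

\begin{dfn}
On the empty register put $\rho(0)=0$ and $\rho(h)=1$ for $h\ne0$. The {\sc sequential rank} of $h\in\C^d\otimes V$ is
\[
\rho(h)=\min\sum_{i=1}^d\rho\big(\bra{e_i}h\big),
\]
the minimum being taken over the orthonormal bases of $\C^d$.
\end{dfn}

Iterating (\ref{eexp}) writes $h$ as a sum of $\rho(h)$ mutually orthogonal product vectors. In physical terms, $\rho(h)$ is the least number of outcomes of nonzero probability when the subsystems are measured in turn, in orthonormal bases, with feed-forward. The function $\rho$ is invariant under nonzero scalars. It is also lower semicontinuous, by induction on $l$ and compactness of the set of orthonormal bases. Thus the sets $\{\rho>r\}$ are open.

\section{Profiles and Chern classes}

\begin{dfn}
The {\sc profile} of the empty register is the sequence $(1,0,0,\ldots)$. If $V$ has the profile $(w_1,w_2,\ldots)$, then the profile of $\C^d\otimes V$ is
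\begin{equation}\label{erec}
w'_k=\min\Big\{\,w_{p_1}+\cdots+w_{p_d}\;:\;1\le p_1<\cdots<p_d,\quad\sum_{i=1}^d(p_i-i)\le k-1\Big\}.
\end{equation}
\end{dfn}

A profile is non-increasing. By induction, $w_k>0$ exactly when $k\le\dim V$, because $p_1>\dim V$ is possible in (\ref{erec}) exactly when $k-1\ge d\dim V$.

\medskip
\noindent{\bf Cohomology.} We use rational coefficients. Let $\tau$ be the tautological line bundle on the projective space $P(V)$, and put $\theta=c_1(\tau^*)$. Let $F$ be the flag manifold, whose points are the $d$-tuples $(E_1,\ldots,E_d)$ of mutually orthogonal lines in $\C^d$, and put $x_i=c_1(E_i)$. Two standard facts will be needed.

\begin{itemize}
\item If open sets $O_1,\ldots,O_d$ cover a space and the class $\alpha_i$ vanishes on $O_i$, then $\alpha_1\cdots\alpha_d=0$. (Lift $\alpha_i$ to the cohomology relative to $O_i$.)
\item For a suitable orientation of $F$, a monomial in the $x_i$ of degree $d(d-1)/2$ integrates to the sign of the permutation if its exponents are a permutation of $0,1,\ldots,d-1$, and to zero otherwise. This follows from Borel's description of $H^*(F)$; see \cite{AD}.
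\end{itemize}

\begin{lemma}\label{lup}
For every register $V$ and every $k\ge1$, the class $\theta^{k-1}$ vanishes on the open set $\{\rho>w_k\}\subset P(V)$.
\end{lemma}

\proof
For the empty register the set is empty if $k=1$ and is a point if $k>1$, so the statement holds. Assume it for $V$. Denote by $\tau',\theta'$ the bundle and the class on $P(\C^d\otimes V)$. Let $O=\{\rho>w'_k\}$, and let $p_1<\cdots<p_d$ attain the minimum in (\ref{erec}). For unit vectors $e_i\in E_i$ consider the open sets
\[
O_i=\big\{([h],E)\in O\times F\;:\;\rho(\bra{e_i}h)>w_{p_i}\big\}.
\]
They cover $O\times F$, since a point outside all of them would give $\rho(h)\le\sum w_{p_i}=w'_k$.

On $O_i$ the vector $\bra{e_i}h$ is nonzero, so it defines a continuous map $O_i\to\{\rho>w_{p_i}\}\subset P(V)$. This vector is linear in $h$ and in the functional $\bra{e_i}\in E_i^*$. Hence the map pulls $\tau$ back to $\tau'\otimes E_i^*$, and $\theta$ back to $\theta'+x_i$. By induction $(\theta'+x_i)^{p_i-1}$ vanishes on $O_i$. Therefore
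\[
\prod_{i=1}^d(\theta'+x_i)^{p_i-1}=0\quad\mbox{on } O\times F .
\]
Expand the product and integrate over $F$. This gives
\[
\det\left[\binom{p_i-1}{j-1}\right]_{i,j=1}^d\cdot(\theta')^{\sum_i(p_i-i)}=0\quad\mbox{on } O .
\]
The determinant is of Vandermonde type and equals $\prod_{i<j}(p_j-p_i)/(j-i)\neq0$. The exponent is at most $k-1$. So $(\theta')^{k-1}$ vanishes on $O$.
\eprf

\section{The leading index}

We now construct subspaces on which the values of the profile are reached.

\begin{lemma}\label{llow}
Every register $V$ has a basis $v_1,\ldots,v_n$, not necessarily orthogonal, such that $\rho\ge w_k$ on all nonzero vectors of $W_k={\rm span}(v_1,\ldots,v_k)$, for $k=1,\ldots,n$.
\end{lemma}

\proof
This is clear for the empty register. Let $V$ have such a basis. We construct one for $\C^d\otimes V$.

The {\sc leading index} $p(u)$ of $u\in V$ is the number of its first nonzero coordinate, with $p(0)=n+1$. Define $g_\varepsilon v_j=\varepsilon^jv_j$. We claim that for sequences $u_\nu\to u$ and $\varepsilon_\nu\to0^+$,
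\begin{equation}\label{esq}
\rho(g_{\varepsilon_\nu}u_\nu)\ge w_{p(u)}\quad\mbox{for all large }\nu .
\end{equation}
For $u=0$ there is nothing to prove. Otherwise let $p=p(u)$. The $p$-th coordinate of $u_\nu$ stays away from zero, so the later coordinates of $g_{\varepsilon_\nu}u_\nu$ are negligible compared with its $p$-th. All limit points of $[g_{\varepsilon_\nu}u_\nu]$ thus lie in $P(W_p)$. That set is contained in the open set $\{\rho\ge w_p\}$, and (\ref{esq}) follows.

For $h\in\C^d\otimes V$ let $C\subset V$ be the space of all vectors $\bra e h$, and let $s=\dim C$. The nonzero vectors of $C$ have exactly $s$ different leading indices $p_1<\cdots<p_s$. Complete this list by $p_i=n+i-s$ for $s<i\le d$, and call $(p_1,\ldots,p_d)$ the {\sc type} of $h$. For $i\le s$ the projection of $C$ to the first $p_i$ coordinates has dimension $i$. So any spanning set of $C$ contains at least $i$ vectors with leading index at most $p_i$. Since the profile is non-increasing and vanishes beyond $n$, every basis $e_1,\ldots,e_d$ of $\C^d$ satisfies
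\begin{equation}\label{etype}
\sum_{i=1}^d w_{p(\bra{e_i}h)}\ge\sum_{i=1}^d w_{p_i}.
\end{equation}

The vectors of a given type form a cone which is a locally closed variety. In reduced echelon form, $C$ has $\sum_{i\le s}(n-p_i-s+i)$ free entries. Once $C$ is fixed, $h$ ranges over an open subset of $\C^d\otimes C$. The codimension of the cone is therefore
\[
(d-s)(n-s)+\sum_{i\le s}(p_i-i)=\sum_{i=1}^d(p_i-i).
\]
There are finitely many types. Take a generic basis $b_1,\ldots,b_{dn}$ of $\C^d\otimes V$. For each $k$, the space $U_k={\rm span}(b_1,\ldots,b_k)$ then has no nonzero vector in a cone of codimension $k$ or more. By (\ref{erec}), the right side of (\ref{etype}) is at least $w'_k$ for every nonzero $h\in U_k$.

The vectors $(1\otimes g_\varepsilon)b_j$ form the required basis when $\varepsilon$ is small. If they did not, there would be an index $k$, numbers $\varepsilon_\nu\to0^+$, unit vectors $h_\nu\in U_k$ and orthonormal bases $e^\nu$ with
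\[
\sum_i\rho\big(g_{\varepsilon_\nu}\bra{e^\nu_i}h_\nu\big)<w'_k .
\]
Pass to a subsequence along which $h_\nu$ and $e^\nu$ converge. By (\ref{esq}) and (\ref{etype}) the sum is eventually at least $w'_k$, a contradiction.
\eprf

\begin{theorem}\label{tmm}
For any local dimensions and $1\le k\le\dim V$,
\[
\max_{\dim W=k}\ \min_{0\ne h\in W}\rho(h)=w_k ,
\]
where $W$ runs over the subspaces of $V$. In particular, the largest sequential rank is $w_1$, and it is attained on a nonempty open set.
\end{theorem}

\proof
The class $\theta^{k-1}$ is nonzero on $P(W)$. By Lemma \ref{lup}, $P(W)$ is not contained in $\{\rho>w_k\}$. Lemma \ref{llow} gives the opposite inequality. The set $\{\rho>w_1-1\}$ is open.
\eprf

For example, $\C^d$ has a profile consisting of $d$ ones followed by zeros. Having only $s$ of the indices $p_i$ at most $d$ costs $(d-s)^2$ in (\ref{erec}). So $\C^d\otimes\C^d$ has $w_k=d-\lfloor\sqrt{k-1}\rfloor$ for $k\le d^2$. Here $\rho$ is the Schmidt rank, and we recover the square case of the theorem of \cite{CMW}. One more step shows that the largest sequential rank in $(\C^d)^{\otimes3}$ is $d^2-\sum_{j=0}^{d-1}\lfloor\sqrt j\rfloor$.

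\medskip
\noindent{\bf The register of qubits.} For $d=2$ the recursion reads
\begin{equation}\label{eq2}
w'_k=\min\{w_p+w_q\;:\;1\le p<q,\ p+q=k+2\}.
\end{equation}

\begin{theorem}\label{tmain}
Every vector of $(\C^2)^{\otimes l}$ is a sum of at most
\[
\lfloor21\cdot2^{l-6}\rfloor+1
\]
mutually orthogonal product vectors. The sequential rank is at most this number everywhere, and equals it on a nonempty open set.
\end{theorem}

\proof
By Theorem \ref{tmm} we have to compute $w_1$. Formula (\ref{eq2}) gives the following entries. (For $l=3$ we also have $w_6=1$, since $w_k>0$ for $k\le8$.)
\[
\begin{array}{c|ccccc}
l&w_1&w_2&w_3&w_4&w_5\\ \hline
1&1&1&0&0&0\\
2&2&1&1&1&0\\
3&3&3&2&2&1\\
4&6&5&5&4&4\\
5&11&11&10&9&\\
6&22&21&20&&
\end{array}
\]
This settles $l\le6$. If $w_k\ge(b-k)/2$ for all $k$, then (\ref{eq2}) gives $w'_k\ge(2b-2-k)/2$ for all $k$. The first inequality holds with $b=7$ for $l=3$, hence with $b=12,22,42$ for $l=4,5,6$. For $l=6$ and $k\ge4$ we get $w_k\ge(42-k)/2\ge23-k$. Thus, for $l=6$ and $a=21$,
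\begin{equation}\label{elin}
w_k\ge a+2-k\quad\mbox{for all }k,\quad\mbox{with equality for }k=1,2,3.
\end{equation}
By (\ref{eq2}), property (\ref{elin}) passes to the next register with $2a$ in place of $a$. Equality is given by the pairs $(p,q)=(1,2),(1,3),(2,3)$. Hence $w_1=21\cdot2^{l-6}+1$ for $l\ge6$.
\eprf

\section{Adaptive order of the bits}

From now on all subsystems are qubits. Define $\rho^*$ like $\rho$, but let the minimum at each step run also over the choice of the bit to be expanded. Then $\rho^*\le\rho$, and $\rho^*$ is lower semicontinuous for the same reason as $\rho$.

A {\sc tree} is a complete binary tree whose inner nodes each specify an unused bit and an orthonormal basis for it. The {\sc level} of a node is the number of unused bits. By (\ref{eexp}), a vector $h$ at the root determines a vector $h_v$ at every node $v$. We stop the trees at level 3. Then $\rho^*(h)$ is the minimum over trees of $\sum_v\rho^*(h_v)$, summed over the $2^{l-3}$ nodes of that level. Each summand is at most 3. Let $n_j$ be the number of summands equal to $j$.

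\begin{lemma}\label{lcount}
For almost every $h\in(\C^2)^{\otimes l}$, $l\ge3$, every tree satisfies $n_3\ge1$ and
\[
\sum_v\rho^*(h_v)\ge2^{l-2}+\frac{2n_3+1}{3}.
\]
\end{lemma}

\proof
In $(\C^2)^{\otimes3}$ the semialgebraic sets $\{\rho^*\le j\}$, $j=0,1,2$, have real dimensions at most $0,8,14$. For the last one, a basis of one bit takes 2 real parameters, and the two vectors of the remaining bits take at most 12. The real codimensions are thus at least $16,8,2$.

Put $n=2^{l-3}$. Up to phases and finitely many choices of bits, a tree depends on $2(n-1)$ real parameters. Outside a set of vectors $h$ of smaller dimension we therefore have $8n_0+4n_1+n_2\le n-1$. Since $n=n_0+n_1+n_2+n_3$, this means $n_3\ge1+7n_0+3n_1$. The sum in the statement equals $2n+n_3-n_1-2n_0$, and $n_1+2n_0\le(n_3-1)/3$.
\eprf

So counting parameters gives $\rho^*\ge2^{l-2}+1$. To go further we need a state for which $n_3$ is a fixed fraction of $2^l$ in every tree. We shall use the vector of principal minors of a generic symmetric matrix. Such vectors come from Lagrangian subspaces \cite{HS,Oed}.

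\medskip
\noindent{\bf Codes.} Give $(\C^2)^m$ the symplectic form $\omega(u,v)=\sum_i\det(u_i,v_i)$.

\begin{dfn}
A {\sc code} of length $m$ is an $m$-dimensional subspace $L\subset(\C^2)^m$ on which $\omega$ vanishes. Its elements are {\sc words}, and the {\sc weight} of a word is the number of its nonzero components. We write $L_S$ for the space of words supported in a set $S$ of positions. A nonempty proper set $S$ {\sc splits} $L$ if $\dim L_S=|S|$. A code is {\sc connected} if no set splits it.
\end{dfn}

Since $L_S$ is isotropic, $\dim L_S\le|S|$. The projection of $L$ to the positions in $S$ is the $\omega$-annihilator of $L_S$ in $(\C^2)^S$. Hence $\dim L_{S^c}=m-2|S|+\dim L_S$. If $S$ splits $L$, then so does $S^c$, and $L=L_S\oplus L_{S^c}$. A connected code of length at least 2 has no word of weight one.

Suppose that $L$ has no word of weight one. Fix a position $i$ and a line $\lambda\subset\C^2$. The projection of $L$ to position $i$ is onto, so the words with $u_i\in\lambda$ form a space $L^\lambda$ of dimension $m-1$. Deleting position $i$ is injective on $L^\lambda$ and turns it into a code of length $m-1$, the {\sc reduction} of $L$. We regard $L^\lambda$ both as this code and as a subspace of $L$.

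A basis $v^1,\ldots,v^m$ of $L$ defines a vector $h_L\in(\C^2)^{\otimes m}$, unique up to a nonzero factor, by
\[
(\xi_1\otimes\cdots\otimes\xi_m)(h_L)=\det\big[\xi_i(v^j_i)\big]_{i,j=1}^m,\qquad\xi_i\in(\C^2)^* .
\]
Let $e\ne0$ and $\lambda=e^\perp$. Choose the basis with $v^2,\ldots,v^m\in L^\lambda$ and expand along row $i$. This shows that contracting bit $i$ of $h_L$ with $\bra e$ gives a nonzero multiple of $h_{L^\lambda}$. Thus the two children of a node carry the reductions along two distinct lines.

The first part of the next lemma is a version of Tutte's theorem on connected matroids, known also for tight multimatroids; see \cite[Theorem 2.3]{CCN}.

\begin{lemma}\label{lconn}
Let $L$ be connected, of length $m\ge3$. Of two reductions at the same position along distinct lines, at least one is connected. Consequently every tree for $h_L$ has $n_3\ge1$.
\end{lemma}

\proof
Let the position be $i$. Suppose that $S$ splits $L^\lambda$ and $T$ splits $L^{\lambda'}$. Replacing $T$ by its complement if necessary, we may assume that $S\cap T$ is nonempty and that $S\cup T$ misses some position other than $i$. As subspaces of $L$, the spaces $(L^\lambda)_S$ and $(L^{\lambda'})_T$ have their intersection in $L_{S\cap T}$ and their sum in $L_{S\cup T\cup\{i\}}$. Since $L$ is connected,
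\[
|S|+|T|\le(|S\cap T|-1)+|S\cup T| ,
\]
which is false.

It follows that some node of level 3 carries a connected code. Any expansion of this node produces two codes of length 2, at least one of them connected. A split code of length 2 gives a nonzero product vector. A connected one is the graph of an invertible map, and gives a vector of Schmidt rank 2. So $\rho^*=3$ at this node.
\eprf

\noindent{\bf The defect.} Fix a symmetric $l\times l$ matrix $A$ whose entries $a_{ij}$, $i\le j$, are algebraically independent over $\mathbb{Q}$. Let $L_A$ be the code with the words $u_i=(y_i,(Ay)_i)$, $y\in\C^l$. The coordinates of $h_{L_A}$ are the principal minors of $A$.

The derivations $\partial/\partial a_{ij}$ extend from $\mathbb{Q}(A)$ to the field $\C$. Collect these extensions into one derivation $D:\C\to\Omega=\C^{l(l+1)/2}$, acting on vectors coordinatewise. For any code $L$ put
\[
\beta(u,v)=\omega(u,Dv)\in\Omega,\qquad u,v\in L .
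\]
Applying $D$ to $\omega(u,v)=0$ shows that $\beta$ is symmetric. It is $\C$-linear in $u$, hence bilinear. So it defines a linear map on the space $S^2L\subset L\otimes L$ of symmetric tensors. Let $\N(L)$ be the kernel of this map. We call $\delta(L)=\dim\N(L)$ the {\sc defect} of $L$. It has three properties.

\begin{enumerate}
\item[(D1)] $\delta(L_A)=0$. Indeed, the values of $\beta$ on pairs of standard basis words are the independent vectors $Da_{ij}$.
\item[(D2)] If $u$ and $v$ have disjoint supports, then $u\otimes v+v\otimes u\in\N(L)$. In particular, $\delta(L)\ge|S||S^c|$ when $S$ splits $L$.
\item[(D3)] If $L'\subset L$ is obtained by $s$ reductions, then $\delta(L')\le\dim\big(\N(L)\cap S^2L'\big)+s$.
\end{enumerate}

To see (D3), let a reduction be made along $\C z$. If $u_i=az$ and $v_i=bz$, the deleted position contributes $ab\det(z,Dz)$ to $\beta(u,v)$. So on $S^2L'$ the maps belonging to $L$ and to $L'$ agree modulo a subspace of $\Omega$ of dimension at most $s$.

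For a vector space $G$ and $Q\in L\otimes G$, let $Q_j\in\C^2\otimes G$ denote the component of the first factor at position $j$.

\begin{lemma}\label{ldef}
Let $L$ be a code of length $K$.

(a) If $L$ has $s$ independent words of weight at most $K/3$, then $\delta(L)\ge s(K/3-s)$.

(b) Let every nonzero word have at least $\Delta>0$ nonzero components in a set $J$ of positions. For a subspace $Y\subset S^2L$ put $Y_j=\{Q_j:Q\in Y\}$ and $r(Y)=\sum_{j\in J}\dim Y_j$. Then $\dim Y\le(r(Y)/\Delta)^2$.
\end{lemma}

\proof
(a) Let the words be $u^1,\ldots,u^s$, with span $B$. The words vanishing on the support of $u^j$ form a space $G_j$ of dimension at least $K/3$. By (D2), the image of $\N(L)$ in $L\otimes(L/B)$ contains the direct sum of the spaces $u^j\otimes\big((G_j+B)/B\big)$. Each of them has dimension at least $K/3-s$.

(b) Take a nonzero $Q\in Y$ and view it as a symmetric matrix of $2\times2$ blocks $Q_{ij}$. Its scalar rows and columns are words. Hence at least $\Delta$ indices $i\in J$ have $Q_i\ne0$, and one of them has $\dim Y_i\le r(Y)/\Delta$. For this $i$ put $Y'=\{R\in Y:R_i=0\}$. Its codimension in $Y$ is at most $r(Y)/\Delta$.

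At least $\Delta$ indices $j\in J$ have $Q_{ji}\neq0$, whereas $R_{ji}=0$ for all $R\in Y'$. For these $j$ we get $\dim Y'_j<\dim Y_j$. So $r(Y')\le r(Y)-\Delta$. Repeating the step, we reach the zero space after at most $r(Y)/\Delta$ steps, each of which lowers the dimension by at most $r(Y)/\Delta$.
\eprf

\noindent{\bf A random branch.} Descend from a node with code $L$, choosing each child with probability $1/2$. Let $i_1,i_2,\ldots$ be the positions and $\lambda_1,\lambda_2,\ldots$ the lines met on the way. Given a subspace $X=X_0\subset L\otimes G$, define
\[
X_t=\{Q\in X_{t-1}:Q_{i_t}\in\lambda_t\otimes G\}.
\]
Let $r_t$ be the rank of the map $Q\mapsto Q_{i_t}$ on $X_{t-1}$.

\begin{lemma}\label{lrand}
The expectation of $\sum_tr_t$ is at most $2\dim X$. The probability that $r_t\ne0$ for at least $H$ values of $t$ is at most $2^{\dim X}(3/4)^H$.
\end{lemma}

\proof
The two candidates for $X_t$ intersect in the kernel of $Q\mapsto Q_{i_t}$. Their dimensions therefore add up to at most $2\dim X_{t-1}-r_t$. So the conditional expectation of the drop in dimension is at least $r_t/2$, which gives the first statement.

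If $r_t\ne0$, the dimension drops with probability at least $1/2$. Let $H_t$ be the number of nonzero values among $r_1,\ldots,r_t$. Then $(4/3)^{H_t}2^{\dim X_t}$ is a supermartingale, and Markov's inequality gives the second statement.
\eprf

\begin{lemma}\label{lreg}
There is an absolute constant $m_0\ge3$ with the following property. If $l$ is of the form $12^jm_0$, then in every tree for $h_{L_A}$ at least half of the nodes of level $m_0$ carry connected codes.
\end{lemma}

\proof
We take $m_0$ sufficiently large, and call the levels of the form $12^jm_0$ checkpoints. A node of level $k\ge m_0$ is {\sc regular} if all nodes above it are regular and its code satisfies two conditions:
\begin{enumerate}
\item[(R1)] every nonzero word has weight greater than $k/6$;
\item[(R2)] the defect is at most $12k$ if $k$ is a checkpoint.
\end{enumerate}
By (R1), the children of a regular node do carry codes. By (D1) and Lemma \ref{ldef}(a), the root has no nonzero word of weight at most $l/3$, and it is regular.

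Consider a regular node of level $K$. The least checkpoint $M\ge K$ satisfies $M<12K$, so (D3) bounds the defect of the node by $13M\le156K$. Since $469(K/3-469)>156K$ for large $K$, Lemma \ref{ldef}(a) shows that its words of weight at most $K/3$ span a space $B$ of dimension at most 468.

We now bound the probability that the first irregular node of a random branch has level $k$, where $m_0\le k<l$.

Suppose that (R1) fails there for a word $u$. Go up to the ancestor of level $K=\min(l,\lfloor5k/4\rfloor)$. In its code, $u$ has weight at most $k/6+K-k\le K/3$. So this ancestor is not the root, $K=\lfloor5k/4\rfloor$, and $u\in B$. By (R1) for the ancestor, $u$ is nonzero at more than $(K-k)/6\ge k/25$ of the positions used between the two levels. Apply Lemma \ref{lrand} at the ancestor with $X=B$ and $G=\C$. The word $u$ lies in every $X_t$ down to level $k$, so $r_t\ne0$ at each of these positions. The probability of this kind of failure is at most $2^{468}(3/4)^{k/25}$.

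Next let $k$ be a checkpoint. Let $L$ be the code of the regular ancestor of level $12k$, and let $L'$ be the code at level $k$. Apply Lemma \ref{lrand} with $X=\N(L)$, whose dimension is at most $144k$. The probability that $\sum_tr_t>k^{3/2}$ is at most $288/\sqrt k$. Suppose this does not happen. Let $J$ be the set of the $11k$ positions used between the two levels. A nonzero word of $L$ has weight greater than $2k$, so it has more than $k$ nonzero components in $J$. The space $Y=\N(L)\cap S^2L'$ lies in every $X_t$ down to level $k$, whence $r(Y)\le k^{3/2}$. Lemma \ref{ldef}(b) with $\Delta=k$ gives $\dim Y\le k$. By (D3), $\delta(L')\le k+11k$, so (R2) holds.

The total probability of meeting an irregular node is thus at most
\[
\sum_{k\ge m_0}2^{468}(3/4)^{k/25}+\sum_{j\ge0}\frac{288}{\sqrt{12^jm_0}} ,
\]
which is less than $1/2$ for large $m_0$.

Finally, a regular node of level $m_0$ has a connected code. For if $S$ split it, (R1) would give $|S|,|S^c|>m_0/6$. By (D2) the defect would exceed $m_0^2/36>12m_0$, contrary to (R2).
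\eprf

\begin{theorem}\label{tfree}
There is an absolute constant $c>0$ such that, for every $l\ge1$,
\[
\Big(\frac14+c\Big)2^l\;\le\;\max_h\rho^*(h)\;\le\;\frac{21}{64}\,2^l+1 .
\]
The value $\rho^*(h)$ is at least the left side on a nonempty open set of vectors $h$.
\end{theorem}

\proof
The upper bound follows from Theorem \ref{tmain}. For the lower bound let $l=12^jm_0$. By Lemmas \ref{lconn} and \ref{lreg}, every tree for $h_{L_A}$ has $n_3\ge2^{l-m_0-1}$. This property of a vector is open, because the set of trees is compact and $\{\rho^*\le2\}$ is closed. So some vector with this property also satisfies Lemma \ref{lcount}. For that vector
\[
\rho^*(h)\ge2^{l-2}+\tfrac13\,2^{l-m_0}.
\]
Put $c=2^{-m_0}/3$. By (\ref{eexp}), the ratio $2^{-l}\max\rho^*$ does not increase with $l$, so the bound holds for all $l$. Openness follows from lower semicontinuity.
\eprf

\section*{Summary}

The largest number of terms needed in a sequential orthogonal decomposition is found by the following rule, whatever the local dimensions.

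{\em Start from $(1,0,0,\ldots)$, apply the recursion (\ref{erec}) once for each subsystem, from the last to the first, and read off the first entry.}

For registers of $3,4,5,6,7,8$ qubits this gives $3,6,11,22,43,85$ orthogonal product states. The decomposition of \cite{RZ,CHS} uses $5,12,27,58,121,248$. That count is optimal when each bit has a single basis, so the gain comes from the feed-forward.

The least number of mutually orthogonal product terms is known as the orthogonal rank \cite{Kol}, and its maximum is noted as an open problem in \cite{LNSU}. Decompositions along a tree were built from repeated singular value decompositions in \cite{SRK,BLW}; for qubits they give the bound $2^{l-1}$. The three-qubit form of Ac\'{\i}n {\em et al.} \cite{Acin} has one slice of rank one, so it yields three orthogonal terms. Applied to the last three bits it gives $3\cdot2^{l-3}$, the best bound for all states that we can extract from earlier work. Theorem \ref{tmain} improves on it for every $l\ge5$, and lowers the constant from $3/8$ to $21/64$.

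The use of characteristic classes on flag manifolds to force zero coefficients is taken from An and {\DJ}okovi\'c \cite{AD}. Measuring a set by the powers of $\theta$ that survive on it is the cohomological index of Fadell and Rabinowitz \cite{FR}. What is added here is the recursion, the construction showing that it is exact, and Theorem \ref{tfree}.

The upper bound is an existence statement, and we give no efficient procedure for finding the bases. It is proved optimal for a fixed order of the bits. For an adaptive order the best constant lies in the interval $(1/4,\,21/64]$, and we have not determined it. Our lower bounds do not cover orthogonal decompositions that come from no tree.

\end{document}
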